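\documentclass[pra,onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\rv}{{\bf r}}
\newcommand{\bv}{{\bf b}}
\newcommand{\jv}{{\bf j}}
\newcommand{\wv}{{\bf w}}
\newcommand{\av}{{\bf a}}
\newcommand{\En}{{\cal E}}
\newcommand{\Ln}{{\cal L}}
\newcommand{\Nm}{{\cal N}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Stable Dirac dipoles and unsplit Dirac strings in ferromagnetic spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a vortex line with two free ends, joining a Dirac monopole to an antimonopole, can persist for all time in a trapped ferromagnetic spin-$F$ condensate. The poles sit at the zeros of a weak magnetic field, and the results hold in the Thomas-Fermi limit for fully three-dimensional perturbations. Short dipoles are ground states, and symmetrically placed dipoles of any length inside the cloud are dynamically stable. We also find the exact field-strength exponent below which the Dirac string remains a single line with $2F$ quanta of circulation.
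\end{abstract}

\maketitle

\section{Introduction}

A quantized vortex in a scalar superfluid must close on itself or run to the surface. Order parameters with internal rotational freedom are less restrictive. In $^3$He-A \cite{Blaha} and in ferromagnetic spin-1 Bose-Einstein condensates (BECs) \cite{Ho}, a doubly quantized vortex can stop at a hedgehog. The surrounding flow then reproduces the vector potential of Dirac's magnetic pole \cite{Dirac}.

Savage and Ruostekoski \cite{SR} constructed this monopole in a spin-1 BEC, together with a dipole whose string has both ends inside the cloud. In their simulations both structures lost their shape in about one trap period. They left open the dynamical stability of the dipole and the effect of rotation, recalling Soni's suggestion that such an object might be dynamically stable without being an energy minimum.

Here we settle both questions, in the Thomas-Fermi limit, for poles held at the zeros of a static magnetic field. The dipole is the ground state when its poles are within $0.347$ cloud radii of the center, and a local energy minimum up to $0.834$ radii. At every separation it is dynamically stable without rotation and a local minimum with suitable rotation. In a sufficiently weak field its string does not split. The same is true of a single monopole, whose ground state then has the one terminating string that Dirac envisaged.

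Earlier work on pinned monopoles in this model was numerical or experimental, and found the string to split. Monopoles were created by moving a field zero into the cloud \cite{Pietila,Ray}, and the known ground-state monopole has two singly quantized strings \cite{Ruokokoski,Ollikainen}. Closest to our problem, Tiurev {\it et al.} \cite{Tiurev} simulated the creation of a dipole in a field with two zeros, and its string also decayed into two vortices. Stable coreless vortices without end points have been found numerically \cite{coreless}. Our methods come from Ginzburg-Landau theory: minimal connections \cite{BCL}, growing discs \cite{balls}, Jacobian estimates \cite{JS,ABO}, the line energy of a rotating scalar BEC \cite{AR,Jerrard}, and the construction of local minimizers from a limiting energy \cite{KS,Jerrard}. The main new ingredient is a sharp energy bound that couples integer phase windings outside the Zeeman length to $Z_{2F}$ defects inside it.

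\section{Mean-field model for pinned monopoles and dipoles}

We consider atoms of mass $m$ and integer spin $F\ge1$ in an isotropic harmonic trap of frequency $\omega$. Lengths are measured in units of the Thomas-Fermi radius $R$, single-particle energies in units of $\hbar^2/mR^2$, and the density in units of its central value. The Gross-Pitaevskii energy is
\beq\label{E}
E=\int d^3r\Big\{\tfrac12|\nabla\Psi|^2+\frac{r^2|\Psi|^2}{2\epsilon^2}+\frac{|\Psi|^4+U(\Psi)}{4\epsilon^2}-\frac{\bv\cdot\Psi^\dagger{\bf F}\Psi}{\delta^2}\Big\},
\eeq
with $\int|\Psi|^2=\int n$ and $n=(1-r^2)_+$. Here $\epsilon=\hbar/m\omega R^2$ is the healing length. The magnetic field is given by $g_F\mu_B{\bf B}=-(\hbar^2/mR^2)\bv/\delta^2$, so $\delta$ is the Zeeman length.

The spin-dependent interaction is $U=\sum_{S<2F}(a_S/a_{2F}-1)|P_S(\Psi\otimes\Psi)|^2$, where $P_S$ projects on even total spin $S$ and the scattering lengths obey $a_S>a_{2F}>0$. For $F=1$ this is the ferromagnetic model of Ref.~\cite{SR}. The unit spinors with $U=0$ form the manifold
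\[
\Nm=\{\chi^{\otimes2F}:\chi\in\mathbb C^2,\ |\chi|=1\}=S^3/Z_{2F}.
\]
Loops in $\Nm$ have a class in $Z_{2F}$, and a phase winding $d$ has class $d$ mod $2F$.

We fix $U$, $\bv$ and $0<\gamma<1$, and let $\epsilon\to0$ with
\[
\delta=\epsilon^\gamma,\qquad\Lambda=\ln(1/\delta).
\]
Smaller $\gamma$ means a weaker field. Constants $C$ do not depend on $\epsilon$.

In cylindrical coordinates $(\rho,\phi,z)$ the field is $\bv=|\bv|(\hat\rho\sin\beta+\hat z\cos\beta)$, with $|\bv|$ and $\beta$ independent of $\phi$. We assume that $\bv$ is smooth, that $\bv$ and $\nabla\bv$ are bounded, and that $C|\bv|\ge\min(1,\text{distance to the poles})$. The poles are the zeros of $\bv$ and lie on the axis. Let $\Gamma$ be the part of the axis where $b_z<0$. We treat two cases:
\begin{itemize}
\item the {\it dipole}, with poles at $z=\pm c$, $0<c<1$, and $\Gamma=\{|z|<c\}$;
\item the {\it monopole}, with one pole at $z=-c$, $0\le c<1$, and $\Gamma=\{z<-c\}$.
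\end{itemize}
Examples obeying the vacuum Maxwell equations are $\bv=(-xz,-yz,z^2-\rho^2/2-c^2)$ and $\bv=(-x,-y,2z+2c)$. They may be multiplied by a positive factor in $r>2$ to make them bounded.

The spinor aligned with the field, and its superflow, are
\beq\label{dirac}
\zeta=\chi^{\otimes2F},\qquad
\chi=\begin{pmatrix}\cos(\beta/2)\\ e^{i\phi}\sin(\beta/2)\end{pmatrix},\qquad
{\bf A}=F(1-\cos\beta)\nabla\phi .
\eeq
For $F=1$ and $\bv=(2xz,2yz,z^2-\rho^2-c^2)$ this is the dipole of Ref.~\cite{SR}. The vorticity is $\nabla\times{\bf A}={\bf M}+4\pi F\wv_\Gamma$. Here ${\bf M}=F\sin\beta\,\nabla\beta\times\nabla\phi$ is the synthetic field of the poles, and $\wv_\Gamma$ is the unit line current along $\Gamma$ in the direction $\hat z$. The second term is the Dirac string, with $2F$ quanta.

To identify strings in a general state we first remove the density profile \cite{LM}. Let $\eta>0$ minimize the scalar version of Eq.~(\ref{E}), with $U=0$ and Zeeman term $-F|\bv|\eta^2/\delta^2$, and call its energy $E_0$. Then
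\[
-\epsilon^2\nabla^2\eta=(a-\eta^2)\eta,\qquad a=\lambda-r^2+2F(\epsilon/\delta)^2|\bv|,
\]
with a multiplier $\lambda$. On a ball of radius $s=\epsilon^{2/3}$ about $\rv_0$, a subsolution is the lowest Dirichlet mode scaled to height $(\min a-\pi^2\epsilon^2/s^2)_+^{1/2}$. A supersolution is $(\max a)_+^{1/2}+3\epsilon s/(s^2-|\rv-\rv_0|^2)$. Where $a<-1$, $\eta$ decays exponentially on the scale $\epsilon$. These comparisons and the normalization give, for some $p>0$,
\beq\label{eta}
|a-1+r^2|\le\epsilon^p,\qquad|\eta^2-n|\le\epsilon^pe^{-r}.
\eeq

Writing $\Psi=\eta u$, we have the identity
\[
\epsilon^2\int\eta^2|\nabla u|^2=\int\big[\epsilon^2|\nabla\Psi|^2+(\eta^2-a)|\Psi|^2\big].
\]
It yields $E=E_0+G$ with $G=\int\eta^2\En$ and
\beq\label{G}
\En=\tfrac12|\nabla u|^2+\frac{\eta^2}{4\epsilon^2}\big[(1-|u|^2)^2+U(u)\big]+\frac{F|\bv||u|^2-\bv\cdot u^\dagger{\bf F}u}{\delta^2}.
\eeq
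The last term is at least $|\bv||u-Pu|^2/\delta^2$, where $P(\rv)$ projects on the field-aligned state. The same identity, with Eqs.~(\ref{eta}) and (\ref{G}), gives
\beq\label{density}
\int(1+r^2)\big||\Psi|^2-n\big|\le C(\epsilon^p+\epsilon\sqrt G+\epsilon^2G).
\eeq
Hence whenever $G\le\Lambda^3$ the density tends to $n$, and the spin density to $Fn\bv/|\bv|$, in $L^1$.

The strings of $\Psi$ are described by the excess vorticity
\beq\label{w}
\wv=\frac{\nabla\times\jv(u)-{\bf M}}{4\pi F},\qquad\jv(u)={\rm Im}\,u^\dagger\nabla u .
\eeq
Every state obeys $\nabla\cdot\wv=\nabla\cdot\wv_\Gamma$. Convergence of $\wv$ will mean convergence of distributions in $D$, the open unit ball with the poles removed.

We shall show that the string tension at unit density is
\beq\label{T}
T=2\pi F\Lambda\,[1+(2F-1)\min(\tau,1)],\qquad
\tau=t_F\frac{1-\gamma}{\gamma},\qquad t_F=\frac{3F-2}{2(2F-1)^2}.
\eeq
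The condition $\tau>1$ is equivalent to $\gamma<\gamma_F$, where
\beq\label{gammaF}
\gamma_F=\frac{3F-2}{F(8F-5)},\qquad\gamma_1=\frac13,\quad\gamma_2=\frac2{11}.
\eeq
We say that a family of states $\Psi_\epsilon$ {\it carries the string} if
\beq\label{carry}
\wv\to\wv_\Gamma,\qquad G/T\to\ell\equiv\int_\Gamma n\,dz .
\eeq
No symmetry of $\Psi_\epsilon$ is required.

The Gross-Pitaevskii flow $i\partial_t\Psi=\delta E/\delta\Psi^*$ is global and continuous in the energy space \cite{Cazenave}, the Zeeman term being a bounded perturbation. It conserves the norm, $E$, and the total angular momentum $J_z=L_z+S_z$. In a rotating frame the energy is $E-\Omega J_z$, and we write $\Omega=\nu T/\pi F$ with fixed $0\le\nu<1$.

\section{Analytical Results}

Let $c_g=2\sin(\pi/18)\approx0.347$, and let $c_s\approx0.834$ solve $c_s\,{\rm artanh}\,c_s=1$. We prove four statements.

{\bf (A) Dynamical stability.} For every dipole and monopole above there are families that carry the string. If the initial states $\Psi_\epsilon(0)$ carry it, then so do $\Psi_\epsilon(t_\epsilon)$ for every choice of times $t_\epsilon$.

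{\bf (B) Energetic stability.} For the dipole, the ground states of $E$ carry the string if $c<c_g$, and do not if $c>c_g$. For small $\epsilon$, the energy $E-\Omega J_z$ has local minimizers that carry it if $\nu=0$ and $c<c_s$, or if $\nu>(3+c^2)/4$. For the monopole, the ground states of $E-\Omega J_z$ carry the string whenever $(c,\nu)\ne(0,0)$.

{\bf (C) Splitting threshold.} Let $\Psi_\epsilon$ carry the string. Fix $0<\sigma<1/2$ and a closed cylinder in $D$ whose axis is a piece of $\Gamma$. For all heights outside a set of length $o(1)$, there are points $\av_1,\dots,\av_{2F}$ in the inner half of the cross section such that
\beq\label{core}
\Big|\int f\,w_z\,dx\,dy-\frac1{2F}\sum_if(\av_i)\Big|\le\delta^{1-\sigma}
\eeq
for all $f$ supported in the cross section with $|\nabla f|\le1$. If $\gamma<\gamma_F$ the points coincide. If $\gamma>\gamma_F$ they are at least $\delta^\sigma$ apart.

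{\bf (D) Centered monopole.} If $c=\nu=0$ and $\gamma<\gamma_F$, the ground-state vorticity $\wv$ converges along subsequences to the unit current on a single radius. Equation~(\ref{core}) holds across that radius with coincident points.

We first compute the tension from above and below. This reduces the problem to a line energy, whose minima give (A) and (B). The cases of equality then give (C) and (D).

\medskip
{\it Trial states.} Let $\varrho$ be the distance to $\Gamma$. An unsplit string with a core of Anderson-Toulouse type \cite{AT} is
\beq\label{trial}
u=\big[\cos\vartheta\;\chi+\sin\vartheta\;(i,0)^T\big]^{\otimes2F},\qquad\vartheta=\frac\pi2(1-\varrho/\delta)_+ .
\eeq
It lies in $\Nm$ because the first component of $\chi$ is real. Since $|\nabla\chi|\le C/\min(1,\varrho)$, the tube $\varrho<\delta$ contributes $O(1)$ to $G$. Outside the tube, $\En=\frac F4|\nabla(\bv/|\bv|)|^2+\frac12|{\bf A}|^2$. Only the second term, at heights in $\Gamma$, gives a divergent integral, and there $|{\bf A}|\le2F/\rho$. Thus
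\[
G\le4\pi F^2\Lambda\ell+O(1).
\]

For a split string, let $\rho_0(z)$ be a small constant $\kappa$ times the distance from $z$ to the rest of the axis, so that $\rho_0=0$ off $\Gamma$. The phase $\Theta=\arg[(x+iy)^{2F}-\rho_0^{2F}]$ winds once around each of $2F$ strands that meet at the poles. At heights in $\Gamma$ the spinor $\chi_0=e^{-i\phi}\chi$ is smooth and has a smooth orthonormal partner $\chi_0^\perp$. With $\varrho$ now the distance to the strands, set
\[
u=\min(1,\varrho/\epsilon)\,e^{i\Theta}\big[\cos\vartheta\,\chi_0+e^{-i\Theta}\sin\vartheta\,\chi_0^\perp\big]^{\otimes2F}.
\]
We take $\sin^2\vartheta=1/(4F-2)$ where $\varrho<\delta$ and the poles are farther than $4\delta$. We take $\vartheta=0$ where $\varrho>2\delta$ or a pole is within $3\delta$, and interpolate with $|\nabla\vartheta|\le C/\delta$.

Then $|\partial_\Theta u|^2$ equals $1$ outside the tubes, and $(2F-1)t_F$ for $\epsilon<\varrho<\delta$ away from the ends. Up to a locally square-integrable term, $|\nabla\Theta|$ is at most $1+\kappa$ divided by the horizontal distance to the nearest strand. The potential terms cost $O(1)$, as does restoring the norm by a factor $1+O(\epsilon^2)$. Therefore
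\[
G\le(1+\kappa)^2\,2\pi F\big[\Lambda+(2F-1)t_F\ln(\delta/\epsilon)\big]\ell+o(\Lambda).
\]

Letting $\kappa\to0$ slowly, both constructions give $\jv\to{\bf A}$ locally in $L^1$. Since $t_F\ln(\delta/\epsilon)=\tau\Lambda$, the better of the two satisfies
\beq\label{upper}
\wv\to\wv_\Gamma,\qquad G\le T\ell+o(T).
\eeq
Starting from $e^{-i\phi}\chi$ and exchanging the roles of the two components puts the string on the rest of the axis instead. For the dipole this broken string has $G\le2T\int_c^1n\,dr+o(T)$.

\medskip
{\it Energy of a loop.} For a class represented by $0\le k<2F$ put $\|k\|=k(2F-k)$. This is a concave increasing function of the distance from $0$ in $Z_{2F}$, and so is subadditive. For every integer $d$,
\beq\label{arith}
d^2+\|d\|\ge2F|d|,
\eeq
with equality if $|d|\le2F$. We claim that every loop of class $k$ in $\Nm$ obeys
\beq\label{loop}
\frac1{2\pi}\int_0^{2\pi}|\dot\zeta|^2dt\ge t_F\|k\| .
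\eeq

It suffices to consider a closed geodesic. With ${\bf s}$ the spin direction, $|\dot\zeta|^2=({\rm Im}\,\zeta^\dagger\dot\zeta)^2+\frac F2|\dot{\bf s}|^2$. Along a geodesic ${\rm Im}\,\zeta^\dagger\dot\zeta$ is conserved, and ${\bf s}$ moves like a charge on a sphere around a monopole, that is, uniformly on a circle. After a rotation and a constant phase change,
\[
\zeta=e^{ik't}(\cos\vartheta,\,e^{-ilt}\sin\vartheta)^{\otimes2F}
\]
with integers $k'$ and $l\ge1$. Deforming $\vartheta$ to zero shows that $k'\equiv k$. With $Y=2Fl\sin^2\vartheta$,
\[
|\dot\zeta|^2=(k'-Y)^2+Y(2Fl-Y)/2F .
\]
Subtract the same multiple of $2F$ from $k'$ and $Y$ so that $0\le Y\le2F$, and set $l=1$. This does not increase the expression.

If $0<k'<2F$, the minimum over $Y$ is $(2\|k\|-F)/(4F-2)$. This is at least $t_F\|k\|$ because $\|k\|\ge2F-1$. Otherwise let the integer $j$ be the distance from $k'$ to $[0,2F]$. The expression is then at least $j^2\ge\|k\|/(2F-1)\ge t_F\|k\|$. This proves Eq.~(\ref{loop}).

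\medskip
{\it Lower bound on a plane.} Put $h=\Lambda^{-4}$, and let $D_h$ be the set where both $n$ and the distance to the poles are at least $h$. On $D_{h/2}$ we have $\eta^2,|\bv|\ge h/C$ and $|\nabla P|\le C/h$. Call a plane, of any orientation, {\it good} if the integral of $\En$ over its intersection with $D_{h/2}$ is at most $\Lambda^{40}$. We work on a good plane and may take $u$ smooth, since the final estimates are preserved under $H^1$ approximation. We use a tolerance $\alpha$ that tends to zero so slowly that constants depending on it stay below $\Lambda$.

By Eq.~(\ref{G}), $u$ is farther than $\alpha/2$ from $\Nm$ on an area at most $\epsilon^2\Lambda^C$. Take a smooth function of this distance that rises from $0$ at $\alpha/2$ to $1$ at $\alpha$, and multiply it by a cutoff between $D_{3h/4}$ and $D_{h/2}$. By the Cauchy-Schwarz inequality the gradient of the product has $L^1$ norm at most $\epsilon\Lambda^C$. By the coarea formula, one of its regular level sets has length at most $\epsilon\Lambda^C$.

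Hence the points of $D_{3h/4}$ where ${\rm dist}(u,\Nm)\ge\alpha$ lie in finitely many discs of total radius $s_0=\epsilon\Lambda^C$. The same argument covers the points where $u$ is at least $\alpha$ from every field-aligned unit spinor, by a second family of total radius $\delta\Lambda^C$.

We grow discs as in Ref.~\cite{balls}. All radii are multiplied by a common increasing factor, and two discs that meet are replaced by one that contains both and has the sum of their radii. The annuli swept out are disjoint. Let $s$ denote the total radius. In stage one we grow the first family from $s_0$ to $\delta$. We then add the second family, which brings the total radius to $s_1=\delta\Lambda^C$. In stage two we continue to $s_2=e^{-\sqrt\Lambda}$. The two stages last $[1-o(1)]\ln(\delta/\epsilon)$ and $[1-o(1)]\Lambda$ in the variable $\ln s$.

Let $B$ be a final disc that meets $D_h$. It lies in $D_{3h/4}$, because $s_2$ is smaller than any power of $h$. In stage one, each circle in $B$ has a class $k_i$, defined by projecting $u$ on $\Nm$. The projection has Lipschitz constant $1+o(1)$. By Eq.~(\ref{loop}) the circle therefore contributes at least $[1-o(1)]\pi t_F\|k_i\|\,ds/s$ to $\int_B\En$.

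In stage two, write $Pu=\psi\zeta_B$, where $\zeta_B$ is a smooth field-aligned unit spinor on $B$ with $|\nabla\zeta_B|\le C/h$. On each circle $\psi$ has a winding $d_i$, with $|\psi|\ge1-\alpha$ and $|\nabla\psi|\le|\nabla u|+C/h$. The circle contributes at least $[1-o(1)]\pi d_i^2\,ds/s$.

Let $K$ be the value of $\sum\|k_i\|$ in $B$ at the end of stage one. Classes add when discs merge. By subadditivity, $\sum\|k_i\|\ge K$ throughout stage one and $\sum\|d_i\|\le K$ throughout stage two. With $\langle\cdot\rangle$ the average over stage two with respect to $ds/s$, we obtain
\[
[1+o(1)]\int_B\En\ge\pi\Lambda\Big[\tau K+\Big\langle\sum d_i^2\Big\rangle\Big].
\]
Equation~(\ref{arith}) gives $K+\sum d_i^2\ge2F\sum|d_i|$. Using this with weight $\min(\tau,1)$ yields the central estimate
\beq\label{key}
[1+o(1)]\int_B\En\ge\frac T{2F}\Big\langle\sum|d_i|\Big\rangle
+\pi\Lambda(\tau-1)_+K+\pi\Lambda(1-\tau)_+\Big\langle\sum(d_i^2-|d_i|)\Big\rangle .
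\eeq

To relate the discs to $\wv$, set $\tilde u=Pu/\max(|Pu|,1/2)$. On the plane, $\|u-\tilde u\|_2\le\delta\Lambda^C$ and $\|\nabla\tilde u\|_2\le\Lambda^C$. Moreover
\beq\label{curl}
\nabla\times[\jv(u)-\jv(\tilde u)]=\nabla\times{\rm Im}\,[(u-\tilde u)^\dagger\nabla(u+\tilde u)].
\eeq
The normal component of $\nabla\times\jv(\tilde u)-{\bf M}$ vanishes outside the stage-two discs, integrates to $2\pi d_i$ over each, and has $L^1$ norm at most $\Lambda^C$. Let $f$ be supported in $D_h$, with $|f|\le C$ and $|\nabla f|\le C/h$. For any $s$ in stage two it follows that
\beq\label{jac}
\Big|\int f\,w_\perp-\frac1{2F}\sum d_if(\av_i)\Big|\le s\Lambda^C,
\eeq
where $w_\perp$ is the normal component and the $\av_i$ are the centers. Taking $s=s_2$ and using Eq.~(\ref{key}), we find
\beq\label{tension}
\Big|\int f\,w_\perp\Big|\le\frac{1+o(1)}T\int|f|\,\En+o(1).
\eeq

If $G\le\Lambda^3$, Eq.~(\ref{tension}) also holds for volume integrals. Indeed, among parallel planes those that are not good fill a volume $V\le C\Lambda^{-33}$. After an integration by parts within each plane, they contribute at most
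\[
Ch^{-1}\|u\|_4\|\nabla u\|_2V^{1/4}+Ch^{-2}V=o(1),
\]
since $\|u\|_4\le C$ and $\|\nabla u\|_2^2\le C\Lambda^7$ on $D_{h/2}$.

\medskip
{\it Reduction to a line energy.} Define
\[
H=\frac{G-\Omega(J_z-J_0)}T,\qquad J_0=\int\big(Fn\cos\beta+\tfrac14n^2M_z\big),
\]
and consider states with $H\le C$. We have $L_z=\int\eta^2(\hat z\times\rv)\cdot\jv(u)$, so Eq.~(\ref{density}) gives $|J_z|\le C(1+\epsilon\sqrt G)(1+\sqrt G)$. Hence $G\le C\Lambda^2$.

Let $\xi$ be $(n^2-h^2)_+$ times a cutoff that rises from $0$ to $1$ between distances $h$ and $2h$ from the poles. Consider the field
\[
{\bf X}=\hat z\times\rv-\frac{\nabla\times(\xi\hat z)}{4\eta^2}.
\]
It has size $\rho$ where $n<h$, is $O(1/h)$ within $2h$ of a pole, and is $O(\epsilon^p/h)$ elsewhere. Equation~(\ref{density}) gives $\int|{\bf X}|^2|\Psi|^2\le Ch$, and so $|\int\eta^2{\bf X}\cdot\jv|\le C\sqrt{hG}=o(1)$. Integrating the remaining part of $L_z$ by parts, and using the convergence of the spin density, we obtain
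\beq\label{H}
H=G/T-\nu\int\xi\,w_z+o(1).
\eeq
Since $\xi\le[1+o(1)]\eta^2$, Eq.~(\ref{tension}) gives $H\ge[1-\nu-o(1)]G/T-o(1)$. Thus $G\le C\Lambda$.

We now use the following compactness theorem (Theorem 1.1 of Ref.~\cite{ABO}; see also Ref.~\cite{JS}). Suppose that complex functions on a bounded Lipschitz domain satisfy $\int[|\nabla\psi|^2+(1-|\psi|^2)^2/\delta^2]\le C\Lambda$. Then along a subsequence, $\nabla\times\jv(\psi)/2\pi$ equals a fixed integer-multiplicity rectifiable line current plus the curl of a vector measure whose mass tends to zero.

On any closed ball or cylinder in $D$, the theorem applies to the amplitude of $\tilde u$ relative to a smooth field-aligned spinor. With Eq.~(\ref{curl}) it gives, locally in $D$ and along a subsequence,
\beq\label{flat}
\wv=\wv_*+\nabla\times{\bf S},\qquad\int|{\bf S}|\to0,
\eeq
where $2F\wv_*$ has integer multiplicity. We may also assume that $G/T\to g$ and that $\eta^2\En/T$ converges to a measure $\mu$ on $D$. Equation~(\ref{tension}), applied in all directions, shows that $\mu\ge n|\wv_*|$. In terms of the line energy
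\beq\label{line}
\Ln_\nu(\wv_*)=\int\big(n|\wv_*|-\nu n^2w_{*z}\big),
\eeq
we therefore have $g\ge\Ln_0(\wv_*)$.

The relation $\nabla\cdot\wv_*=\nabla\cdot\wv_\Gamma$ holds against test functions that are constant near the poles. It extends to all test functions in the unit ball, because $\wv_*$ has finite mass near the poles. We call a current {\it admissible} if it has this divergence, finite $\Ln_0$, and multiplicities in $\mathbb Z/2F$. In almost every ball $r<r_0<1$, the current $2F\wv_*$ is a sum, without cancellation, of closed curves and of curves ending at the poles or on the sphere \cite{Federer}.

Take a cutoff $0\le f\le1$ with compact support in $D$. In Eq.~(\ref{H}), pass to the limit in the term with $f\xi$, and bound the term with $(1-f)\xi$ by Eq.~(\ref{tension}). The result is
\[
\liminf H\ge(1-\nu)g+\nu\int f\,(d\mu-n^2w_{*z}).
\]
Letting $f$ increase to $1$ gives
\beq\label{liminf}
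\liminf H\ge\Ln_\nu(\wv_*)+(1-\nu)[g-\Ln_0(\wv_*)].
\eeq
If $g=\Ln_0(\wv_*)$, then $\mu=n|\wv_*|$ and the term with $(1-f)\xi$ vanishes in the limit, so that $H\to\Ln_\nu(\wv_*)$. Consequently, for any $0\le\nu<1$, a family carries the string if and only if
\beq\label{equiv}
\wv\to\wv_\Gamma,\qquad\limsup H\le\Ln_\nu(\wv_\Gamma).
\eeq
In particular the trial states of Eq.~(\ref{upper}) carry it.

\medskip
{\it Minima of the line energy.} For the monopole, an admissible current has unit inward flux through almost every sphere with $c<r<1$. Hence
\[
\Ln_\nu(\wv_*)\ge\int(n-\nu n^2)|\wv_*|\ge\int_c^1(n-\nu n^2)\,dr=\Ln_\nu(\wv_\Gamma).
\]
Equality requires all curves to run radially inward to the pole, and also parallel to $\hat z$ if $\nu>0$. So $\wv_\Gamma$ is the only minimizer unless $c=\nu=0$. In that case the minimizers are the averages of $2F$ radii.

For the dipole, $c_g$ is the root of $c^3-3c+1=0$ at which $\int_0^cn\,dr=\int_c^1n\,dr$. We claim that for $c\le c_g$ the axial segment uniquely minimizes $\int n\,dl$ among paths in the open ball from a pole to the plane $z=0$. It suffices to treat $c=c_g$, since for smaller $c$ we may prepend a piece of the axis.

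Let $q$ be the minimum of $rn$ on the path, attained at radius $r_1$. If $q=0$ the path visits the origin and the claim is immediate. Otherwise, with $\theta$ the polar angle,
\[
n\,dl\ge q\,|d\theta|+\sqrt{n^2-q^2/r^2}\,|dr| .
\]
If $r_1>c$, then $rn\le q$ for $r\ge r_1$. The weighted length is then at least $q\pi/2+\int_c^1(n-q/r)\,dr$. This exceeds $\int_c^1n\,dr$, because $\ln(1/c_g)<\pi/2$.

If $r_1\le c$, the weighted length is at least
\[
I(q)=\frac{q\pi}2+\int_{r_1}^c\sqrt{n^2-q^2/r^2}\,dr,\qquad I(0)=\int_0^cn\,dr .
\]
Put $\sin v=q/rn$, with $v=v_c$ at $r=c$. Since $r\sin v\le c\sin v_c$ and $5c_g^2<1$,
\[
I'(q)=v_c-\int_{v_c}^{\pi/2}\frac{2r^2\,dv}{1-3r^2}\ge v_c-\frac{2c^2}{1-3c^2}\sin v_c\cos v_c>0 .
\]
This proves the claim.

Now let $c<c_g$ and choose $r_0$ with $\int_c^{r_0}n\,dr>\int_0^cn\,dr$. Each of the $4F$ curve ends at the poles costs at least $\int_0^cn\,dr$ before the curve reaches the plane or the sphere. So $\wv_\Gamma$ is the only minimizer of $\Ln_0$.

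For local minimality we put $n_0=1-z^2$ and use the function
\[
\varphi=\int_0^z(n_0-\nu n_0^2)\,dz+\tfrac12Q(z)\rho^2 .
\]
Expanding near the axis,
\beq\label{calib}
|\nabla\varphi+\nu n^2\hat z|=n+\frac{\rho^2}2\Big[Q'+\frac{Q^2}{n_0}+2-4\nu n_0\Big]+O(\rho^4).
\eeq
The bracket can be made negative on $[-c,c]$ in both cases of (B):
\begin{itemize}
\item For $\nu>(3+c^2)/4$, take $Q=zn_0$. The bracket is $n_0(3+z^2-4\nu)$.
\item For $\nu=0$ and $c<c_s$, take $Q=n_0Y'/Y$ with $Y=1-\kappa-z\,{\rm artanh}\,z$. For small $\kappa>0$ we have $Y>0$, and the bracket is $-2\kappa/Y$.
\end{itemize}
Thus $|\nabla\varphi+\nu n^2\hat z|\le n$ within some distance $2\varrho_0$ of $\Gamma$, with equality only on the axis.

Suppose that admissible currents $\wv_k\to\wv_\Gamma$ have $\Ln_\nu(\wv_k)\le\Ln_\nu(\wv_\Gamma)$. The integrand of Eq.~(\ref{line}) is positive and convex. By lower semicontinuity within distance $\varrho_0$ of $\Gamma$, the length of $\wv_k$ between distances $\varrho_0$ and $2\varrho_0$ tends to zero. Because multiplicities are quantized, for large $k$ some surface of constant distance in this shell is crossed by no curve. The part $\wv_k'$ inside it has the same divergence as $\wv_\Gamma$, so
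\[
\Ln_\nu(\wv_k)\ge\Ln_\nu(\wv_k')\ge\int\nabla\varphi\cdot\wv_k'=\Ln_\nu(\wv_\Gamma).
\]
Equality forces $\wv_k$ to lie on the axis, and hence $\wv_k=\wv_\Gamma$.

We express this with the distance
\[
\Delta(\wv)=\sum_k2^{-k}\min\Big\{1,\Big|\int{\bf X}_k\cdot(\wv-\wv_\Gamma)\Big|\Big\},
\]
where the ${\bf X}_k$ are a dense sequence of test fields in $D$. In the two dipole cases, and for the monopole with $(c,\nu)\ne(0,0)$, there is a $\Delta_0>0$ such that
\beq\label{strict}
\Ln_\nu(\wv_*)>\Ln_\nu(\wv_\Gamma)\quad\text{for admissible $\wv_*$ with }0<\Delta(\wv_*)\le\Delta_0 .
\eeq

\medskip
{\it Stability.} To prove (A), choose $(3+c^2)/4<\nu<1$. Here $\nu$ is only an auxiliary parameter: $H$ is conserved by the nonrotating flow, because $E$ and $J_z$ are conserved separately. The second condition in Eq.~(\ref{equiv}) therefore holds at all times.

The distance $\Delta$ is continuous in time and initially tends to zero. Suppose that along a sequence $\epsilon\to0$ it reached a fixed value in $(0,\Delta_0]$. The states at those times would have an admissible limit at that distance, with $\Ln_\nu\le\Ln_\nu(\wv_\Gamma)$ by Eq.~(\ref{liminf}). This contradicts Eq.~(\ref{strict}). Hence $\sup_t\Delta\to0$, and (A) follows from Eq.~(\ref{equiv}). When $\nu=0$ is allowed in Eq.~(\ref{strict}), the same argument covers every continuous norm-preserving evolution that does not increase $E$, including imaginary time relaxation.

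To prove (B), minimize $H$ over the states with $\Delta\le\Delta_0$. This set is weakly closed in the energy space. Since $\epsilon\Omega<1$ for small $\epsilon$, the rotation is slower than the trap frequency, and $H$ is coercive and weakly lower semicontinuous. A minimizer therefore exists. Comparison with the trial states, together with Eqs.~(\ref{liminf}) and (\ref{strict}), shows that the minimizers carry the string. The constraint is then inactive for small $\epsilon$, so they are local minimizers and solve the stationary equation in the rotating frame.

The same argument without the constraint applies whenever $\wv_\Gamma$ is the only global minimizer of $\Ln_\nu$. For $c>c_g$, the broken string has $G/T\le2\int_c^1n\,dr+o(1)$, which is below $\ell$. This completes (B).

\medskip
{\it Structure of the core.} In both (C) and (D) we have $g=\Ln_0(\wv_*)$, so $\En/T\to|\wv_*|$ locally. Consider a cylinder in which $\wv_*$ is the axis with multiplicity $d_*/2F$, where $1\le d_*\le2F$. In (C), $d_*=2F$. Let $f$ be a transverse cutoff equal to $1$ on the cross section and supported in a slightly larger disc.

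By Eq.~(\ref{flat}), $\int fw_\perp\to d_*/2F$ in $L^1$ as a function of height. By Eq.~(\ref{tension}), most planes then have $\int f\En\ge d_*T/2F-o(T)$, which already exhausts the energy of the cylinder. Outside a set of heights of length $o(1)$, the plane is therefore good and has energy $d_*T/2F+o(T)$ near the support of $f$. All but $o(T)$ of this lies within a quarter of the cylinder radius from the axis.

On such a plane, Eq.~(\ref{key}) shows that any final disc meeting the support of $f$ with nonzero winding lies in the inner half of the cross section. By Eq.~(\ref{jac}) these windings add up to $d_*$. Summing Eq.~(\ref{key}) over the final discs that meet the support of $f$, we find
\beq\label{rigid}
\Big\langle\sum|d_i|\Big\rangle=d_*+o(1),\qquad(\tau-1)_+K=o(1),\qquad(1-\tau)_+\Big\langle\sum(d_i^2-|d_i|)\Big\rangle=o(1).
\eeq
The integer $\sum|d_i|$ is at least $d_*$ and does not increase with $s$. It therefore equals $d_*$ for $s\ge s_*=\delta^{1-\sigma/2}$, and from there on no winding is negative.

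If $\tau>1$, the integer $K$ vanishes, so every $d_i$ is a multiple of $2F$. Hence $d_*=2F$, and exactly one disc has nonzero winding at $s_*$. Equation~(\ref{jac}) at $s=s_*$ gives Eq.~(\ref{core}) with coincident points. Applied to each radius in a limit of centered ground states, the conclusion $d_*=2F$ also proves (D).

If $\tau<1$, the integer $\sum(d_i^2-|d_i|)$ does not decrease for $s\ge s_*$, and so vanishes at $s_*$. There are then $2F$ discs of unit winding. Suppose that two of their centers were closer than $\delta^\sigma$. When $s=\delta^\sigma$ we could add a disc of radius $2\delta^\sigma$ containing both, and continue the growth. This skips only $O(1)$ in $\ln s$, so Eq.~(\ref{rigid}) would still hold. But $\sum(d_i^2-|d_i|)$ would be at least $2$ during a fraction $\sigma-o(1)$ of stage two, a contradiction. This proves (C).

\medskip
We have shown that the dipole spinor of Ref.~\cite{SR}, with its core filled as in Eq.~(\ref{trial}) and its poles held by a matching field with $\gamma<\gamma_F$, keeps a single string with two free ends for all time. For spin 1 the threshold corresponds to a Zeeman energy of order $\epsilon^{1/3}\hbar\omega$ across the cloud. Above it the ground-state string splits, in agreement with Refs.~\cite{Ruokokoski,Tiurev}.

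The results are asymptotic: they fix the exponent of the threshold but not its prefactor. For the $^{87}$Rb parameters of Ref.~\cite{SR} the spin healing length is about $R/4$, so the required separation of scales is absent, and strongly ferromagnetic $^7$Li \cite{Huh} is a better candidate. We have not determined whether an unsplit string remains metastable above the threshold, or whether a dipole can be stable with no field gradient.

\begin{thebibliography}{99}
\bibitem{Blaha} S. Blaha, Phys. Rev. Lett. {\bf 36}, 874 (1976).
\bibitem{Ho} T.-L. Ho, Phys. Rev. Lett. {\bf 81}, 742 (1998); Y. Kawaguchi and M. Ueda, Phys. Rep. {\bf 520}, 253 (2012).
\bibitem{Dirac} P. A. M. Dirac, Proc. R. Soc. London A {\bf 133}, 60 (1931).
\bibitem{SR} C. M. Savage and J. Ruostekoski, Phys. Rev. A {\bf 68}, 043604 (2003).
\bibitem{Pietila} V. Pietil\"a and M. M\"ott\"onen, Phys. Rev. Lett. {\bf 103}, 030401 (2009).
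\bibitem{Ray} M. W. Ray {\it et al.}, Nature {\bf 505}, 657 (2014).
\bibitem{Ruokokoski} E. Ruokokoski, V. Pietil\"a, and M. M\"ott\"onen, Phys. Rev. A {\bf 84}, 063627 (2011).
\bibitem{Ollikainen} T. Ollikainen {\it et al.}, Phys. Rev. X {\bf 7}, 021023 (2017).
\bibitem{Tiurev} K. Tiurev, P. Kuopanportti, and M. M\"ott\"onen, arXiv:1810.03725.
\bibitem{coreless} V. Pietil\"a, M. M\"ott\"onen, and S. M. M. Virtanen, arXiv:0706.1870; J. Lovegrove, M. O. Borgh, and J. Ruostekoski, Phys. Rev. A {\bf 86}, 013613 (2012).
\bibitem{BCL} H. Brezis, J.-M. Coron, and E. H. Lieb, Commun. Math. Phys. {\bf 107}, 649 (1986).
\bibitem{balls} E. Sandier, J. Funct. Anal. {\bf 152}, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. {\bf 30}, 721 (1999).
\bibitem{JS} R. L. Jerrard and H. M. Soner, Calc. Var. Partial Differ. Equ. {\bf 14}, 151 (2002).
\bibitem{ABO} G. Alberti, S. Baldo, and G. Orlandi, Indiana Univ. Math. J. {\bf 54}, 1411 (2005).
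\bibitem{AR} A. Aftalion and T. Rivi\`ere, Phys. Rev. A {\bf 64}, 043611 (2001).
\bibitem{Jerrard} R. L. Jerrard, ESAIM Control Optim. Calc. Var. {\bf 13}, 35 (2007).
\bibitem{KS} R. V. Kohn and P. Sternberg, Proc. R. Soc. Edinburgh A {\bf 111}, 69 (1989); J. A. Montero, P. Sternberg, and W. P. Ziemer, Commun. Pure Appl. Math. {\bf 57}, 99 (2004).
\bibitem{LM} L. Lassoued and P. Mironescu, J. Anal. Math. {\bf 77}, 1 (1999).
\bibitem{Cazenave} T. Cazenave, {\it Semilinear Schr\"odinger Equations} (AMS, Providence, 2003), Sec.~9.2.
\bibitem{AT} P. W. Anderson and G. Toulouse, Phys. Rev. Lett. {\bf 38}, 508 (1977).
\bibitem{Federer} H. Federer, {\it Geometric Measure Theory} (Springer, Berlin, 1969), Sec.~4.2.25.
\bibitem{Huh} S. Huh, K. Kim, K. Kwon, and J.-y. Choi, Phys. Rev. Research {\bf 2}, 033471 (2020).
\end{thebibliography}

\end{document}
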